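\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\bydef}{:=}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tL}{\widetilde{\cL}}
\newcommand{\tM}{\widetilde{\cM}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

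\begin{document}

\title{Set gradings on the exceptional simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every set grading on a complex simple Lie algebra of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ or $D_4$ is shown to be a coarsening of a grading by an abelian group. Hence the fine gradings on these algebras, in the original sense of Patera and Zassenhaus, are exactly the known fine group gradings. The proof does not use the classification of the latter.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The purpose of this paper is to determine all the fine gradings on the exceptional simple Lie algebras over $\CC$, and on $\frso(8)$, without assuming that the components are indexed by a group.

\smallskip

A \emph{set grading} $\Gamma:\cL=\bigoplus_{s\in S}\cL_s$ splits a Lie algebra into nonzero subspaces, its \emph{components}, so that the bracket of any two of them lies in a single one. It is a \emph{group grading} if $S$ embeds in a group in such a way that $[\cL_s,\cL_t]\subseteq\cL_{st}$. For simple $\cL$ this group may be taken abelian \cite[Proposition 1.12]{EKmon}. If each component of $\Gamma$ is a sum of components of $\Gamma'$, then $\Gamma$ is a \emph{coarsening} of $\Gamma'$, and $\Gamma'$ is a \emph{refinement} of $\Gamma$. We call $\Gamma$ \emph{fine} if no set grading refines it properly. The automorphisms preserving each component form the group $\Stab(\Gamma)$, and those that are scalar on each component form the group $\Diag(\Gamma)$.

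Patera and Zassenhaus \cite{PZ} posed the problem of finding the fine gradings on the simple Lie algebras, and related it to the maximal diagonalizable subgroups of $\Aut(\cL)$. These subgroups classify the group gradings that have no proper \emph{group} refinement, and they are now known for all types (see \cite{EKmon,DE,Yu}). However, set gradings need not come from semigroups \cite{Eld06}, and Elduque \cite{Eld21} found non-group gradings on simple Lie algebras, starting with type $D_{13}$. His examples are obtained by merging components of a group grading, so they leave open the question on which the original problem depends:
\begin{center}
\emph{Is every fine set grading on a complex simple Lie algebra\\ a group grading?}
\end{center}
For simple associative algebras the answer is negative, as the lines spanned by the matrix units show \cite[\S 2.3]{EKaf}. Our main result (Theorem \ref{th:main}) is that \emph{the answer is positive for the types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ and $D_4$}. These are the types whose group gradings cannot all be read from a matrix algebra. The other classical types are not treated here.

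\smallskip

The difficulty is that a set grading comes with no automorphisms, so these have to be built. Our model is the relation between the pure gradings of Hesselink \cite{Hes} (see also \cite{Eld21,DEK}) and the root space decomposition: the former are obtained by folding the latter with an automorphism that acts as $-1$ on a Cartan subalgebra. We reverse this process.

Section \ref{se:almost} shows that the almost fine set gradings, in the sense of Elduque and Kochetov \cite{EKaf}, have the basic properties known for group gradings from \cite{Hes,EKaf}. In Section \ref{se:lines}, a homogeneous semisimple element is diagonalized to get a larger torus and a multiplicative basis of its nonzero weight spaces. Both sections apply to all simple Lie algebras. Section \ref{se:unfolding} extends this basis to a new grading, under a condition on roots that is checked in Section \ref{se:exceptional}. By induction the new grading is a group grading, and it is folded back in Section \ref{se:folding}.

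\smallskip

From now on, $\cL$ is a finite-dimensional simple Lie algebra over $\CC$, with Killing form $\kappa$, and $\Gamma$ is a set grading on $\cL$. If $[\cL_s,\cL_t]\neq0$, its degree is denoted by $st$.

\section{Almost fine set gradings}\label{se:almost}

The following \emph{three-term rule} will be applied constantly, mostly to the Jacobi identity: if three vectors, each lying in a summand of a direct sum, add up to zero, then the nonzero ones lie in the same summand. We also need that
\begin{equation}\label{eq:prime}
\ad v\,\ad w\neq 0\quad\text{for all nonzero }v,w\in\cL.
\end{equation}
Indeed, the pairs violating \eqref{eq:prime} form a closed invariant subset of $\mathbb{P}(\cL)^2$. If it were nonempty, it would contain a point fixed by a Borel subgroup. But $(\ad e)^2\neq0$ for a highest root vector $e$.

A derivation $D$ is \emph{monomial} if it takes each $\cL_s$ to zero or into a component $\cL_{f(s)}$. Let $\cL=\cL^0\oplus\cL^1$ be its Fitting decomposition, with $D$ bijective on $\cL^1$, and let $\pr$ be the projection onto $\cL^1$. Being the image of a power of $D$, $\cL^1$ is graded: $\cL^1=\bigoplus_{s\in S^1}\cL^1_s$ with $\cL_s^1\neq0$. The map $f$ permutes $S^1$. Fix a multiple $n\geq\dim\cL$ of the order of this permutation. For homogeneous $y,z\in\cL^1$ and $i,j\in\ZZ$, put $c(i,j)\bydef[D^iy,D^jz]$, so that
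\begin{equation}\label{eq:triangle}
Dc(i,j)=c(i+1,j)+c(i,j+1).
\end{equation}

\begin{lemma}\label{le:Fitting}
The subspace $\cL^0$ is graded, and the semisimple part of $D$ is monomial and induces the same permutation of $S^1$.
\end{lemma}
\begin{proof}
Assume $\cL^1\neq0$. The ideal $\cL^1+[\cL^1,\cL^1]$ is $\cL$, so $\cL^0$ is spanned by the elements $c-\pr c$, with $c=[y,z]$ as above. Let $S'$ be the set of degrees of those $c$ with $\pr c\neq0$. As $\pr$ is a polynomial in $D^n$, it preserves $\cL_s$ for $s\in S^1$. So it is enough to prove $S'\subseteq S^1$.

Let $\pr c(0,0)\neq0$. If $\pr c(i,j)$ vanished for $i+j=-1$, it would vanish for $i+j\leq-1$ by \eqref{eq:triangle}. This is impossible, since $y$ is a combination of the $D^iy$ with $i<0$. Among the points with $i+j=-1$ and $\pr c(i,j)\neq0$, take one nearest to the origin. By \eqref{eq:triangle} at the intermediate points and the three-term rule, $c(0,0)$ has the degree of $Dc(i,j)$. Hence $S'\subseteq f(S')$, and so $S'=f^n(S')\subseteq S^1$.

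Finally, the semisimple part of $D$ vanishes on $\cL^0$, and on $\cL^1$ it is $D$ times a polynomial in $D^n$.
\end{proof}

Call $X\subseteq\ZZ^2$ \emph{large} if its complement is empty or of the form $\{(i,j)\mid B^iC^j=E\}$, where $1,B,C$ are distinct roots of unity. The complement has density at most $1/3$, so any two large sets meet. Call two points adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. No two points outside $X$ are adjacent, so $X$ is connected.

\begin{lemma}\label{le:large}
Let $D$ be semisimple, let $y,z\in\cL^1$ be homogeneous eigenvectors of $D^n$, and let $\gamma\neq0$. The set $Y$ of points where $c(i,j)$ has a nonzero component in the $\gamma$-eigenspace of $D$ is a union of large sets, and $f^{-i-j}(\deg c(i,j))$ is constant on $Y$. The component of $c(i,j)$ in $\cL^0$ depends, up to sign, only on $i+j$.
\end{lemma}
\begin{proof}
Write $y=\sum y_\alpha$ and $z=\sum z_\beta$ as sums of eigenvectors of $D$. For a linear form $\ell$ with $\ell D=\gamma\ell$ we have
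\[
\ell(c(i,j))=\sum_{\alpha+\beta=\gamma}\alpha^i\beta^j\,\ell([y_\alpha,z_\beta]).
\]
The numbers $|\alpha|$ and $|\beta|$ are fixed, so there are at most two terms. If $(\alpha,\beta)$ and $(\alpha',\beta')$ occur, then $1,\alpha'/\alpha,\beta'/\beta$ are distinct roots of unity. So the support of $\ell(c(i,j))$ is empty or large. By \eqref{eq:triangle}, $f^{-i-j}(\deg c(i,j))$ agrees at adjacent points of $Y$, and $Y$ is connected. The last assertion is clear from \eqref{eq:triangle}.
\end{proof}

\begin{lemma}\label{le:order}
All the cycles of $f$ on $S^1$ have the same length.
\end{lemma}
\begin{proof}
We may assume $D=\ad x$ with $x$ semisimple. Let $m$ be the least length, and let $\cA$ be the sum of the $\cL^1_s$ with $f^m(s)=s$. Clearly $[\cA,\cL^0]\subseteq\cA$. In Lemma \ref{le:large}, a nonempty $Y$ contains two points $(i,j)$ and $(i+m,j)$, and for $y\in\cA$ the two brackets have the same degree. Thus $\pr[\cA,\cL]\subseteq\cA$.

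A generic real line through $0$ in $\CC$ splits the nonzero eigenvalues of $D$ in two sets, and so it splits $\cL^1$ into two opposite nilradicals. The space $\cA$ is a sum of root spaces, and each root of a nilradical is joined to the highest root, inside the nilradical, by adding simple roots. So $\cA$ contains one of the nilradicals. But on a cycle of length greater than $m$, $D$ would have trace zero, and hence eigenvalues on both sides of the line.
\end{proof}

Following \cite{EKaf}, $\Gamma$ is \emph{almost fine} if $\Diag(\Gamma)^\circ$ is a maximal torus of $\Stab(\Gamma)$. Its Lie algebra $\cN\subseteq\cL$, called here the \emph{torus of $\Gamma$}, then contains all the semisimple elements whose adjoint action preserves every component. Each component has a weight relative to $\cN$. Refining any set grading by a maximal torus of its stabilizer gives an almost fine one, so fine gradings are almost fine. \emph{We assume from now on that $\Gamma$ is almost fine.}

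\begin{proposition}\label{pr:basic}\
\begin{enumerate}
\item The components of weight zero are toral subalgebras.
\item The components of nonzero weight have dimension one.
\item \textup{(Cancellation)} If $st=st'$, then $t=t'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $h$ is homogeneous, and that $\ad h$ preserves $\cL_t$ and is not nilpotent on it. Then the semisimple part of $h$ lies in $\cN$, by Lemmas \ref{le:Fitting} and \ref{le:order}.

Let $0\neq y\in\cL_t$ be nilpotent. By the Jacobson--Morozov theorem, $y=\sum[h_i,y]$, where $h_i=[y,z_i]$, the $z_i$ are homogeneous, and $0\neq[h_i,y]\in\cL_t$. The homogeneous elements preserving $\cL_t$ form a set closed under brackets. If all of them were nilpotent on $\cL_t$, so would be $\sum h_i$ \cite[\S II.2]{Jac}. Hence $\cL_t$ has nonzero weight.

Let $x$ be homogeneous of weight zero. The centralizer $\cK$ of $\cN$ and of the semisimple part of $x$ is graded and reductive. If $x$ were not semisimple, the last nonzero space $(\ad x)^k\cK$ would be graded, of weight zero, and made of nilpotent elements. So $x$ is semisimple. If $x\in\cL_t$ and $[x,\cL_t]\neq0$, then $\cL_t$ meets $\im\ad x$, so $0\neq[v,x]\in\cL_t$ for a homogeneous $v$ of weight zero. Then $v\in\cN$, which is absurd. This proves (1).

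Let $0\neq y\in\cL_t$ have weight $\lambda\neq0$, and take $z=z_i$ as above. By (1), the component of $[y,z]$ lies in $\cN$. So $[y',z]=\kappa(y',z)t_\lambda$ for $y'\in\cL_t$, where $t_\lambda\in\cN$ is dual to $\lambda$. After scaling, $(y,h,z)$ is an $\frsl_2$-triple with $h\in\CC t_\lambda$. Then $\ad z$ is injective on $\cL_t$, and (2) follows.

If $s$ has weight zero, (3) holds by Lemma \ref{le:Fitting} for a generic element of $\cL_s$. Otherwise let $\cL_s=\CC y$, with $(y,h,z)$ as above, and $s^*=\deg z$. We check that $s^*(st)=t$. If $v\in\cL_t$ and $[y,v]\neq0$, then $[z,[y,v]]\neq0$. When $[h,v]\neq0$, the three-term rule gives the claim. When $[h,v]=0$, we may take $v=[a,b]$, with $a,b$ homogeneous of nonzero $h$-weight and $[[y,a],b]\neq0$. By (2), $[z,[y,a]]=\epsilon a$ with $\epsilon\neq0$, and we apply the rule to
$0\neq[z,[[y,a],b]]=\epsilon v+[[y,a],[z,b]]$.
\end{proof}

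The next argument is the one used for nice bases of nilpotent Lie algebras (see \cite{Jab,LW}).

\begin{proposition}\label{pr:compact}
There is a compact conjugation $v\mapsto-v^*$ for which the components are orthogonal relative to $\langle v,w\rangle\bydef\kappa(v,w^*)$. Any $v$ with $\ad v$ monomial is homogeneous.
\end{proposition}
\begin{proof}
Consider the squared norm of the bracket as a function on the symmetric space of Hermitian inner products on $\cL$ of fixed volume. It is geodesically convex. The inner products given by compact forms are critical points, by irreducibility, and by the Kempf--Ness theorem \cite{KN} the minima form a single orbit under the stabilizer of the bracket. So these are all the minima.

The inner products that make the components orthogonal form a closed totally geodesic submanifold. At any of its points, the derivative in the direction of a Hermitian operator $B$ is a combination of terms $\langle B[v,w],[v,w]\rangle$ and $\langle[Bv,w],[v,w]\rangle$, with $v,w$ homogeneous. By cancellation, these vanish when $B$ has zero diagonal blocks, that is, in the normal directions. By convexity, the foot of the perpendicular from a minimum is again a minimum.

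Let $v=\sum v_t$ be monomial. By cancellation, at most one $v_t$ acts nontrivially on any given component. As $\ad v_{t'}^*$ is the adjoint of $\ad v_{t'}$, we get $\ad v_t\,\ad v_{t'}^*=0$ for $t\neq t'$. Now use \eqref{eq:prime}.
\end{proof}

It follows that $*$ permutes the components, and that $\cN$ is zero or a component. For homogeneous $y$ we have $[y,y^*]\in\cN$, so $\ad y$ is normal if $y$ has weight zero.

If $s$ has weight zero, its \emph{order} is the length $m$ of the cycles in Lemma \ref{le:order} for $D=\ad y$, $0\neq y\in\cL_s$. It is $1$ only for $\cL_s=\cN$. Let $\zeta$ be a primitive $m$th root of $1$, and let $\phi$ be a field automorphism of $\CC$, with $\phi(\zeta)=\zeta^j$. Define the \emph{conjugate} $y^\phi$ by applying $\phi$ to the eigenvalues of $D$. On $\cL^1$, $\ad y^\phi$ is $D^j$ times a polynomial in $D^m$. Hence $\cL_s^\phi$ is a component, and it depends only on $j$. Note that $y^*$ is a conjugate of $y$.

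\section{Covers and lines}\label{se:lines}

Let $A$ be $\CC^\times$, regarded as an abstract group. A \emph{cover} of $\Gamma$ is a Lie algebra $\tL$ over the group algebra $\CC A$, together with
\begin{itemize}
\item a set grading $\tL=\bigoplus_{\sigma\in\Sigma}\tL_\sigma$ by complex subspaces, permuted freely by $A$;
\item an $A$-invariant homomorphism $p:\tL\to\cL$ that maps each component bijectively onto a component of $\Gamma$ and identifies $\Sigma/A$ with $S$.
\end{itemize}
The \emph{trivial} cover is $\cL\otimes\CC A$, and the others arise by twisting its bracket with a cocycle, as in the theory of graded contractions (see \cite{KK}). A \emph{splitting} is a homomorphism of complex Lie algebras $\delta:\tL\to\cL$ with $\delta(\tL_\sigma)=p(\tL_\sigma)$ for all $\sigma$, which turns the action of each $\alpha\in A$ into multiplication by the scalar $\alpha$. Splittings will be our source of automorphisms.

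Fix a cover, and lift the inner product so that the $\tL_\sigma$ are orthogonal. A bracket of homogeneous elements vanishes if and only if its image does, so Lemma \ref{le:large} holds with degrees in $\Sigma$.

\begin{lemma}\label{le:cover}\
\begin{enumerate}
\item If $s$ has weight zero and order $m$, it has a lift $\sigma$ such that the partial map $\rho\mapsto\sigma\rho$ has cycles of length $m$. Each $\cL_s^\phi$ has a lift acting as the $j$th power of this map.
\item The map $*$ lifts to $\tL$ so that it permutes the components and $\ad v^*$ is the adjoint of $\ad v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in\cL_s$ be generic, let $\sigma,\sigma'$ be lifts of the degrees of $y,y^\phi$, and let $j$ be any integer with $\phi(\zeta)=\zeta^j$. For $\rho$ over $S^1$ we have $\sigma'\rho=\epsilon\,\sigma^j\rho$, where $\epsilon\in A$ depends only on the cycle in $S^1$. Suppose that two cycles have a nonzero bracket. By Lemma \ref{le:large}, there are nonzero brackets $c(i+j,k)$ and $c(i,k+j)$ between them, of the same degree in $\Sigma$. Apply the lift of $y^\phi$ to $c(i,k)$. The three-term rule shows that the two cycles have the same $\epsilon$. As $\cL$ is simple and generated by $\cL^1$, the cycles cannot be split into two commuting families. So $\epsilon$ is constant. Taking $\phi=\mathrm{id}$ and $j=m+1$, and translating by elements of $A$, we get (1).

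For (2), we need for each $\sigma$ a lift $\sigma^*$ of the conjugate component with $\sigma^*(\sigma\rho)=\rho$ whenever $\sigma\rho$ is defined. In weight zero, take $j=-1$ above. Otherwise, lift the triple $(y,h,z)$ of Proposition \ref{pr:basic} so that $h$ preserves degrees, using (1) with $m=1$, and repeat the proof of cancellation.
\end{proof}

Let $\chi_t$ be the character by which $\Diag(\Gamma)$ acts on $\cL_t$. A degree $s$ of weight zero and order $m>1$ is \emph{primitive} if there is no $t$ of weight zero, with order strictly between $1$ and $m$, such that $\chi_t$ is a power of $\chi_s$. Any degree of order $2$ is primitive. For any $t$ of weight zero and order greater than $1$, some power of $\chi_t$ equals $\chi_s$ with $s$ primitive.

Fix a primitive $s$, of order $m$, a generic $x\in\cL_s$, and a lift $\tilde x$ as in Lemma \ref{le:cover}.(1). From now on $D=\ad x$. Put
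\[
\cT\bydef\cN+\sum_\phi\cL_s^\phi .
\]
This is a $*$-stable toral subalgebra, strictly larger than $\cN$. Its centralizer $\cM$ is that of $\cN+\CC x$, so it is graded. Let $R$ be the set of nonzero weights of $\cT$, and let $\cL^+$ be the sum of their weight spaces. It generates $\cL$. Weights will now refer to $\cT$.

For a cycle $O$ of $f$, put $\cL_O=\bigoplus_{t\in O}\cL^1_t$. Pick $t\in O$ and let $\Theta$ act on $\cL^1_{f^i(t)}$ as $\zeta^i$. Then $\Theta$ takes the weight $\lambda$ to the weight $\theta\lambda$ that equals $\lambda$ on $\cN$ and $\zeta^{-j}\lambda$ on $\cL_s^\phi$. So $\theta$ permutes $R$ and preserves multiplicities, and hence it is an isometry.

We call \emph{lines} the weight spaces of the subspaces $\cL_O$, and also the components of $\Gamma$ that lie in $\cL^+\cap\ker D$. So $\cL^+$ is the orthogonal sum of the lines. Let $\theta$ act through $\Theta$ on the lines of the first kind, and trivially on the others. The sum of a $\theta$-orbit of lines is a graded subspace, called a \emph{block}. By the choice of $\tilde x$, each $\cL_O$ lifts to isomorphic copies in $\tL$. This defines the \emph{lifted} lines and blocks, and the action of $\theta$ on the lifted lines. We use the same letter for a line and for a nonzero vector in it.

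\begin{lemma}\label{le:lines}
Let $a$ and $b$ be lines, or lifted lines, of weights $\lambda$ and $\mu$.
\begin{enumerate}
\item Lines have dimension one, and $[a,a^*]\in\cT$ in $\cL$. Hence $R$ is a root system, possibly nonreduced, and $[a,b]\neq0$ if $(\lambda,\mu)<0$.
\item If $\theta^i\lambda\neq\lambda$, then $(\theta^i\lambda,\lambda)\leq0$.
\item If $\lambda+\mu\neq0$ and $[a,b]\neq0$, then $[a,b]$ is a \textup{(}lifted\/\textup{)} line, and $[\theta a,\theta b]=\theta[a,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a,a'$ be vectors in the same line of $\cL_O$. Any nonzero homogeneous component $y$ of $[a',a^*]$ has $\langle[y,a],a'\rangle\neq0$ and commutes with $x$. So it acts on $O$ as some $f^j$. Its character is $\chi_s^j$ and its order is $m/\gcd(j,m)$. By primitivity and cancellation, $y\in\cT$. Hence $[a',a^*]=\langle a',a\rangle t_\lambda$, with $t_\lambda\in\cT$ dual to $\lambda$. The rest is $\frsl_2$-theory.

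(2) The homogeneous elements $y=\sum_k\zeta^{jk}\Theta^ka$ satisfy $[y,y^*]\in\cN$ for all $j$. So $\sum_k[\Theta^{k+i}a,(\Theta^ka)^*]\in\cN$. The terms have distinct nonzero eigenvalues for $D$, so they vanish, and (1) applies.

(3) This is clear if $a$ or $b$ commutes with $x$. Otherwise their blocks have homogeneous bases $D^iy$ and $D^jz$. If $(\lambda+\mu)(x)\neq0$, Lemma \ref{le:large} puts $[a,b]$ in a single (lifted) $\cL_O$. It also shows that the bracket of the two blocks, followed by the projection onto the block of $[a,b]$, commutes with $\Theta$ up to a scalar.

Let $(\lambda+\mu)(x)=0$. The components in $\ker D$ of the brackets $[D^jy,z]$, $0\leq j<m$, have distinct degrees, and we must see that only one is nonzero. Each nonzero one spans a line of weight $\lambda+\mu$ and maps $b^*$ onto $a$. If there were two, neither $\ad b^*$ nor $\ad a^*$ would be injective on that weight space. But $\lambda+\mu$ has a positive product with $\lambda$ or with $\mu$.
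\end{proof}

Let $\tM=\bigoplus\tM_\sigma$ be the lift of $\cM$. Until the end of Section \ref{se:unfolding}, the letters $\rho,\sigma,\tau,\upsilon,\omega$ denote degrees that occur in $\tM$, a product $\upsilon\sigma$ is said to be defined if $[\tM_\upsilon,\tM_\sigma]\neq0$, and lines are lifted lines.

As $\tM_\sigma$ commutes with $\tilde x$, the space $[\tM_\sigma,b]$ is zero or a line $\sigma b$. This partial map commutes with $\theta$ and has inverse $\sigma^*$. By normality, its domain is stable under $\sigma$ and $*$. An \emph{edge} $b\to a$ is a pair of lines of the same weight, and $\sigma$ \emph{contains} it if $\sigma b=a$. Put $z_{ab}\bydef[a,b^*]\neq0$, with homogeneous components $z_{ab}^\sigma$. For $y\in\tM$,
\begin{equation}\label{eq:pairing}
\langle[y,b],a\rangle=\langle y,z_{ab}\rangle .
\end{equation}
So $\sigma$ contains $b\to a$ if and only if $z^\sigma_{ab}\neq0$. Also, $z^\sigma_{ab}$ maps $b'$ onto $a'$ if and only if $z^\sigma_{a'b'}$ maps $b$ onto $a$. The edges $\theta^ib\to\theta^ia$ and $\theta^ia^*\to\theta^ib^*$ are the \emph{variants} of $b\to a$, and they are contained in the same degrees. Each $z_{ab}^\sigma$ is the weight zero part of a bracket of homogeneous elements in the blocks of $a$ and $b^*$, so it is a combination of the $z_{\theta^ia,\theta^ib}$.

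\begin{lemma}\label{le:link}
If some $z^\rho_{ab}$ acts nontrivially on the line $w$, then all the degrees $\sigma$ that contain $b\to a$ and are defined at $w$ give the same line $\sigma w$.
\end{lemma}
\begin{proof}
By the Jacobi identity, we may pass to a variant for which $[[w,b^*],a]\neq0$. If $[w,b^*]$ has nonzero weight, call it $l$. Otherwise let $l$ be one of its homogeneous components with $[l,a]\neq0$. In both cases $[l,b]=w$, as lines. For generic $y\in\tM_\sigma$, each term of
\begin{equation}\label{eq:commute}
[y,[l,b]]-[l,[y,b]]=[[y,l],b]
\end{equation}
lies in a line. Hence $\sigma w=[l,a]$.
\end{proof}

In particular, $z_{ab}$ takes lines into lines. It is normal, since the image of $[z_{ab},z_{ab}^*]=[z_{ab},[b,a^*]]$ lies in $\cT\cap[\cM,\cM]=0$.

\section{The unfolded grading}\label{se:unfolding}

An \emph{unfolding} is an almost fine grading $\Gamma'$ on $\cL$, with torus $\cT$, such that:
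\begin{enumerate}
\item[(U1)] $\tL$ has a grading that makes it a cover of $\Gamma'$, and whose components of nonzero weight are the lifted lines.
\item[(U2)] $\theta$ extends to a permutation of the components of this cover that commutes with $A$ and with products. If $\theta$ fixes a component of $\Gamma'$ of weight zero, it fixes its lifts.
\item[(U3)] On each component, any splitting of this cover is a scalar multiple of $p$. Also, $\Stab(\Gamma')=\Diag(\Gamma')$.
\end{enumerate}
In this section we construct an unfolding under the following hypothesis:
\begin{enumerate}
\item[(D)] Any two nonzero elements of $\tM$, each one homogeneous or of the form $z_{ab}$, act nontrivially on a common line.
\end{enumerate}
Write $\sigma\approx\tau$ if $\sigma$ and $\tau$ contain a common edge.

\begin{lemma}\label{le:agree}
If $\sigma\approx\tau$, then $\sigma w=\tau w$ whenever both are defined.
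\end{lemma}
\begin{proof}
Let both contain $b\to a$. By (D), $z^\sigma_{ab}$ and $z^\tau_{\tau w,w}$ act nontrivially on a line $b'$. Lemma \ref{le:link} shows that $\sigma$ and $\tau$ contain a common edge $b'\to a'$. Then $z^\tau_{a'b'}$ acts nontrivially on $w$, and Lemma \ref{le:link} applies again.
\end{proof}

\begin{lemma}\label{le:translate}
If $\sigma$ contains $b\to a$ and $\tau$ contains $\upsilon b\to\upsilon a$, then $\sigma\approx\tau$.
\end{lemma}
\begin{proof}
Suppose not. Let $u\in\tM_\upsilon$ be generic, of order $n$, and put $U=\ad u$. After a translation by $A$, $U^n$ preserves the components and the lines. For $v\in\im U$ write $v(i)=U^iv$. The proof of Lemma \ref{le:large} applies to $U$, with lines in place of components.

Put $d=z^\sigma_{ab}$ and $d'=z^\tau_{\upsilon a,\upsilon b}$. The projections of $z_{ab}$ and $z_{\upsilon a,\upsilon b}$ onto $\ker U$ are proportional, with a nonzero factor. Since $\sigma\not\approx\tau$, this forces $d,d'\in\im U$. If $\sigma$ were defined at $\upsilon b$ or $\upsilon a$, it would contain $\upsilon b\to\upsilon a$, by \eqref{eq:commute} for $\sigma$ or $\sigma^*$. So $d$ commutes with the blocks of $\upsilon a$ and $(\upsilon b)^*$, and hence with $d'$. Therefore the set $\Omega$ of lines on which both $d$ and $d'$ act nontrivially is stable under $\sigma$ and $\tau$. It is nonempty by (D).

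Take $w\in\Omega$, and put $t=\sigma w$ and $t'=\tau w$, so $t\neq t'$. Let $v,v'$ be components of $d,d'$ in eigenspaces of $U^n$ that act nontrivially on $w$. By \eqref{eq:pairing} and Lemma \ref{le:large}, $v(j)$ maps $b(i)$ onto $a(i+j)$ for $(j,i)$ in a large set, and the same holds for $v'$. Thus $v(j)$ and $v'(j)$ share an edge for some $j$. If $Uw=0$, Lemma \ref{le:agree} gives $t(j)=t'(j)$, which is false. So $\Omega$ lies in the domain of $\upsilon$, and in particular so do $w$, $t$ and $t'$.

Pass to a variant of $b\to a$ and take $l$ as in Lemma \ref{le:link}, so that $[l,b]=w$ and $[l,a]=t$. We may choose $l$ to be an eigenvector of $U^n$. Assume first $Ul\neq0$. There are large sets $X_1,\dots,X_4$ such that, as lines,
\begin{align*}
[v'(j),b(i)]&=a(i+j)\ \text{ for }(j,i)\in X_1,&
[v'(j),w(i)]&=t'(i+j)\ \text{ for }(j,i)\in X_2,\\
[l(k),b(i)]&=w(i+k)\ \text{ for }(k,i)\in X_3,&
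[l(k),a(i)]&=t(i+k)\ \text{ for }(k,i)\in X_4.
\end{align*}
By \eqref{eq:commute}, we get the contradiction $t=t'$ as soon as we find $(i,j,k)$ with
\[
(j,i)\in X_1,\quad(j,i+k)\in X_2,\quad(k,i)\in X_3,\quad(k,i+j)\in X_4 .
\]
If $Ul=0$, it is enough to take $k=0$ and $(j,i)\in X_1\cap X_2$.

The $r$th condition fails on a set $Z_r\subseteq\ZZ^3$ that is empty or a fibre of a character $\psi_r$ of order at least $3$. By the definition of large, $\psi_r$ is trivial on the $r$th of the vectors
\[
(0,0,1),\quad(-1,0,1),\quad(0,1,0),\quad(-1,1,0),
\]
and nontrivial on the other three. Suppose that the $Z_r$ cover $\ZZ^3$.

If some $\psi_r$ has order $3$, it is not a power of any other, so it is independent of each of them. By counting densities, the other three characters must have order $3$, and their sets must be disjoint outside $Z_r$. But then the characters are given by the forms $j-i$, $j-i-k$, $k-i$, $k-i-j$ modulo $3$, and $\psi_r$ belongs to an independent triple, a contradiction.

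Otherwise all four characters have order $4$, and the $Z_r$ are pairwise disjoint. So the $\psi_r^2$ are all equal. This common square is trivial on the four vectors above, which generate $\ZZ^3$. This is again a contradiction.
\end{proof}

For generic $u\in\tM_\upsilon$ we have
\begin{equation}\label{eq:uz}
[u,z_{ab}]=\epsilon\,z_{\upsilon a,b}+\epsilon' z_{a,\upsilon^*b},
\end{equation}
where the first term appears exactly when $\upsilon$ is defined at $a$, and the second when it is defined at $b$. The component of degree $\upsilon\sigma$ is $[u,z_{ab}^\sigma]$. If just one term appears, then $z_{ab}\in\im\ad u$. In that case, for each $\sigma$ containing $b\to a$, the product $\upsilon\sigma$ is defined and contains the edge of that term.

\begin{lemma}\label{le:congruence}
Let $\sigma\approx\tau$.
\begin{enumerate}
\item If $\upsilon\sigma$ and $\upsilon\tau$ are defined, then $\upsilon\sigma\approx\upsilon\tau$.
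\item If $\tau\approx\rho$, then $\sigma\approx\rho$.
\item If $\upsilon\approx\omega$, then $\tau(\upsilon b)=\omega(\sigma b)$ whenever both sides are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For generic $u\in\tM_\upsilon$, both $\tM_\sigma$ and $\tM_\tau$ have nonzero elements in $\im\ad u$. By (D) and Lemma \ref{le:agree}, these two elements map some line $b$ onto the same line $a$. By \eqref{eq:pairing}, neither $z^\sigma_{ab}$ nor $z_{ab}^\tau$ commutes with $u$. So each of $\upsilon\sigma$ and $\upsilon\tau$ contains one of the two edges in \eqref{eq:uz}. The first edge is the image of the second under $\upsilon$, and Lemma \ref{le:translate} applies.

(2) Let $\tau$ and $\rho$ contain $b_0\to a_0$. By (D), $z^\tau_{a_0b_0}$ acts nontrivially on a line $a$ in the domain of $\sigma$. As in Lemma \ref{le:link}, $[a,b^*]\neq0$ for some $b$ in the domains of $\tau$ and $\rho$. If $\sigma$ is defined at $b$, or $\rho$ at $a$, we conclude by Lemma \ref{le:agree}. Assume that neither holds.

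If $w=[a,b^*]$ has nonzero weight, then $\sigma w=[\tau a,b^*]$ and $\rho w=[a,\tau b^*]$ are nonzero. They coincide by the Jacobi identity with an element of $\tM_\tau$. Otherwise, let $\upsilon$ contain the edge $b\to a$. Then $\upsilon\sigma$ contains $b\to\tau a$, and $\upsilon\rho$ contains $\tau^*b\to a$. So $\upsilon\sigma\approx\upsilon\rho$ by Lemma \ref{le:translate}, and (1) with $\upsilon^*$ gives $\sigma\approx\rho$.

(3) Put $a=\upsilon b$. It is enough to find a degree equivalent to $\upsilon$ that contains $\sigma b\to\tau a$. If $\sigma$ is defined at $a$, or $\tau$ at $b$, use Lemmas \ref{le:agree} and \ref{le:translate}. Otherwise let $\rho$ contain $\sigma b\to a$. Then $\rho\sigma$ contains $b\to a$ and $\rho\tau$ contains $\sigma b\to\tau a$. So $\upsilon\approx\rho\sigma\approx\rho\tau$.
\end{proof}

\begin{proposition}\label{pr:unfolding}
If \textup{(D)} holds, there is an unfolding in which $\theta$ fixes all the components of weight zero.
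\end{proposition}
\begin{proof}
Decompose $\tL$ into the lines and the sums $\bigoplus_{\tau\approx\sigma}\tM_\tau$. By Lemmas \ref{le:lines} and \ref{le:agree}, only the bracket of two such sums needs attention. Let $\sigma\approx\tau$ and $\upsilon\approx\omega$, and take nonzero brackets of degrees $\sigma\upsilon$ and $\tau\omega$. By (D) they act nontrivially on a common line, and by Lemma \ref{le:congruence}.(3) they give the same image. So we have a set grading on $\tL$.

Distinct lifts of one degree are not equivalent. Hence the images under $p$ form a set grading $\Gamma'$ on $\cL$, and (U1) and (U2) hold. The subalgebra $\cT$ is a component of $\Gamma'$, by Lemma \ref{le:cover}.(1) and the proof of Lemma \ref{le:lines}.(1), and it acts by scalars on all components. The torus of an almost fine refinement of $\Gamma'$ is a single component containing $\cT$, so it equals $\cT$. Thus $\Gamma'$ is almost fine.

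A splitting $\delta$ is a multiple of $p$ on each line, and hence on each $z_{ab}$. These elements span the components of weight zero. Two of them in the same component map some line $w$ onto the same line, by (D), so they give the same multiple. The same argument applies to $\Stab(\Gamma')$, and (U3) follows.
\end{proof}

\section{The exceptional types and $D_4$}\label{se:exceptional}

\begin{lemma}\label{le:triples}
Let $\cL$ be exceptional, and let $u,v,w$ be nonzero elements of a Cartan subalgebra such that each root vanishes on at least one of them. Then $\cL$ has type $E_6$ or $E_7$. Up to a scalar, each of $u,v,w$ is determined by the other two, and it is a coroot or a minuscule coweight of $E_6$.
\end{lemma}
\begin{proof}
The roots of $G_2$ span six lines. The roots of $E_8$ form a spherical $7$-design, and so do the normalized roots of $F_4$, which form the binary octahedral group. (The corresponding groups have no harmonic invariants of degrees $1$ to $7$.) So the nonzero nonnegative sextic $|\alpha(u)\alpha(v)\alpha(w)|^2$ cannot vanish on all the roots $\alpha$.

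For $E_6$ and $E_7$, enlarge the three sets of vanishing roots to Levi subsystems of corank one, and change $u,v,w$ accordingly. Scale $u$ to a conjugate of a fundamental coweight. On the affine hyperplane $\alpha(u)=1$, the function $q=\alpha(v)\alpha(w)$ is a nonzero product of two affine functions that vanishes on the roots. We go through the larger types for $u$.
\begin{itemize}
\item $E_6\subset E_7$. The $27$ roots form a spherical $4$-design. So $q^2$ vanishes on a whole sphere, which is impossible.
\item $D_6\subset E_7$ or $D_5\subset E_6$. The roots are the half-spin weights $(\pm\frac12,\dots,\pm\frac12)$. The functions $1$, $x_i$, $x_ix_j$ ($i<j$) are independent on them, so $q=\sum c_i(x_i^2-\frac14)$. As $q$ factors, it is $x_1^2-x_2^2$ or $x_1^2-\frac14$, up to scaling and numbering. In the first case $v$ and $w$ are coroots. The second case is excluded in $E_7$, where the root with $\alpha(u)=2$ gives $q(0)=0$. In $E_6$ it gives two more minuscule coweights.
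\item $A_5\subset E_6$. The roots are the $20$ points $(\pm\frac12,\dots,\pm\frac12)$ with $\sum x_i=0$, and again $q(0)=0$. They form ten pairs of opposite points, which impose independent conditions on quadratic forms. So $q=\sum c_ix_i^2$ with $\sum c_i=0$, and $q=x_1^2-x_2^2$ as before. The factor $x_1+x_2$ has type $D_5$, so we are in the previous case.
\end{itemize}
The other Levi subsystems of $E_6$ have at most $11$ of the $36$ positive roots, which is too few. Those of $E_7$ have at most $21$ of the $63$, with equality for $A_6$ and $D_5A_1$, so the three subsystems would be disjoint. But there are three roots outside the first subsystem whose differences lie in it. Two of them lie in the same subsystem, and so does their difference, a contradiction.

In each of the triples found, the roots outside two of the subsystems span the hyperplane of the third. So the enlargement only rescaled $u,v,w$, and each is determined by the other two.
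\end{proof}

From now on, $\cL$ is exceptional or of type $D_4$. We call $s$ \emph{admissible} if it is primitive and, in case it has order $2$, $\dim\cL_s$ is maximal among the degrees of order $2$.

\begin{proposition}\label{pr:dichotomy}
If $s$ is admissible, then either \textup{(D)} holds, or we can write $\cL=\frso(V)$ with $\dim V=8$ and $\cM=\cT\oplus\frso(V_0)$, where $V_0\subset V$ is a nondegenerate subspace of dimension $4$ or $6$.
\end{proposition}
\begin{proof}
Let $z,z'\in\cM$ be the images of two elements violating (D). They are orthogonal to $\cT$, since otherwise one of them would lie in $\cT$, and the lines on which it acts would generate $\cL$. They are normal and take lines into lines, so both products of $\ad z$ and $\ad z'$ vanish on $\cL^+$. Hence they commute. In a Cartan subalgebra containing $\cT$, $z$ and $z'$, we get
\begin{equation}\label{eq:tzz}
\alpha(t)\alpha(z)\alpha(z')=0\quad\text{for all roots $\alpha$ and all }t\in\cT .
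\end{equation}

Suppose that $\dim\cT=1$. Then $\cN=0$ and $m=2$, and all the components of order $2$ have dimension one. We claim that $x$ is not a multiple of a coroot if $\cL$ is simply laced. If it were, the eigenspaces $\CC e$ and $\CC e^*$ of eigenvalues $\pm2$ for that coroot would form a block. Its homogeneous elements are semisimple elements of $\frsl_2$, so they have order $2$, and this block is a sum of two components. Let $a$ be a line of eigenvalue $1$. The element $y=a+\Theta a$ is homogeneous, so $\ad y^*\ad y$ preserves all components. Hence $[[e,y],y^*]\in\CC e+\CC e^*$. But its part of weight zero is $[[e,\Theta a],a^*]$, which is nonzero by Lemma \ref{le:lines}.(1). This proves the claim.

If $\cL$ is exceptional, \eqref{eq:tzz} and Lemma \ref{le:triples} give $\dim\cT=1$. By the claim, $x$ is a multiple of a minuscule coweight of $E_6$. But $x$ is conjugate to $-x$ by an inner automorphism, by Lemma \ref{le:lines}.(1), and these coweights are not.

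Let $\cL$ have type $D_4$. If $\dim\cT=1$, then $R$ is $A_1$ or $BC_1$. Up to scalars and triality, $x$ is $(1,0,0,0)$, $(1,1,0,0)$ or $(1,1,1,0)$. The second is a coroot. The third is excluded because $(2,2,2,0)$ is not the semisimple element of an $\frsl_2$-triple. The first gives $\dim V_0=6$.

Let $\dim\cT\geq2$, so that $\cM$ has semisimple rank at most $2$. The quartic $\sum_\alpha\alpha(h)^4$ is a multiple of $\kappa(h,h)^2$. So \eqref{eq:tzz} gives $\kappa(z,z')=0$, that is, $\sum\alpha(z)\alpha(z')=0$. Only roots of $\cM$ contribute to this sum, and some do by \eqref{eq:prime}. Hence $\cM$ has type $A_2$ or $2A_1$. In type $A_2$, its weights on $\cL^+$ span three lines, which cannot all be killed by $z$ or $z'$. Type $2A_1$ gives $\dim V_0=4$, up to triality.
\end{proof}

We refer to the second possibility as the \emph{vector case}. Identify $\cL$ with $\bigwedge^2V$. The short weight spaces are the spaces $e\wedge V_0$, for the weight vectors $e\in V_0^\perp$, and the long ones have dimension one. If $a=e\wedge v$ is a line, then $[a,a^*]\in\cT$ forces $v$ to be a multiple of a real vector for the compact form. Using $*$ and the long weight spaces, we see that the short lines are the $e\wedge v_i$, for a single orthonormal basis $\{v_i\}$ of $V_0$. We see too that $\theta$ permutes the indices $i$ by a permutation $\pi$ that does not depend on $e$.

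Each homogeneous component of $v_i\wedge v_j$ is a combination of all its $\pi$-translates, with nonzero coefficients, and it takes lines into lines. So the translates of any pair $\{i,j\}$ are equal or disjoint. Therefore \emph{$\pi$ is the identity or an involution without fixed points}.

\begin{proposition}\label{pr:vector}
In the vector case, the group grading $\Gamma'$ formed by $\cT$, the lines, and the spaces $\CC\,v_i\wedge v_j$ is an unfolding.
\end{proposition}
\begin{proof}
Lift $\cT$ by Lemma \ref{le:cover}.(1), and lift $v_i\wedge v_j$ by the elements $z_{ab}$ above it. By Lemma \ref{le:link}, the degrees that occur in $z_{ab}$ agree on each lifted line on which $z_{ab}$ acts. So these lifts of $\CC\,v_i\wedge v_j$ form a single $A$-orbit. The $z_{\theta^ka,\theta^kb}$ span the same space as the $z^\sigma_{ab}$, so $\tL$ is the direct sum of all these lifts and the lifted lines.

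Each $z_{ab}$ takes lifted lines into lifted lines. For another lift $z$, we have $[z,z_{ab}]=[[z,a],b^*]+[a,[z,b^*]]$. At most one term is nonzero, unless $z$ and $z_{ab}$ lie over the same component, and then they commute. This gives (U1). For (U2), let $\theta$ take $\CC z_{ab}$ to $\CC z_{\theta a,\theta b}$, which involves the same degrees. Condition (U3) is clear, because all the components other than $\cT$ have dimension one.
\end{proof}

\section{Folding back}\label{se:folding}

We will prove the following two assertions for almost fine gradings, by descending induction on the dimension of the torus:
\begin{enumerate}
\item[(I)] every cover has a splitting;
\item[(II)] the grading has a group refinement.
\end{enumerate}
If $\cN$ is its own centralizer, then $\Gamma$ is a root space decomposition, so (II) holds. In a cover, lifts $e_i$ of the simple root vectors and their conjugates $e_i^*$ satisfy the Serre relations, after scaling. They generate a graded copy of $\cL$. So the cover is trivial, and (I) holds.

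Otherwise there are admissible degrees $s$. Fix one, assume (I) and (II) for all tori of larger dimension, and let $\Gamma'$ be the unfolding in Proposition \ref{pr:unfolding} or \ref{pr:vector}. By (II) and (U3), $\Gamma'$ is a group grading. Let $G$ be its universal group, written additively. By (U2), $\theta$ acts on $G$. Let $G_0$ be the subgroup generated by the components of weight zero. In the case of Proposition \ref{pr:unfolding}, $\theta$ is trivial on $G_0$. In the vector case, $G_0$ is the group of even sets of indices $i$, and $\theta$ acts on it by $\pi$.

Any nonzero $\gamma\in\ZZ R$ satisfies
\begin{equation}\label{eq:two}
(\gamma,\nu)\geq|\nu|^2\quad\text{for some }\nu\in R.
\end{equation}
Indeed, in a shortest expression of $\gamma$ as a sum of roots, no two summands have a negative product.

\begin{lemma}\label{le:invariants}
We have $(1-\theta)G\cap G_0=(1-\theta)G_0$. The kernel of $1-\theta$ is generated by the sums of the $\theta$-orbits of lines and by the $\theta$-fixed components of weight zero.
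\end{lemma}
\begin{proof}
Lines of the same weight are congruent modulo $G_0$. By Lemma \ref{le:lines}.(1), the lines of simple weights generate $G/G_0$. So $G_0$ is the kernel of the weight map $G\to\ZZ R$.

Let $0\neq\gamma\in\ZZ R$ be $\theta$-invariant, take $\nu$ as in \eqref{eq:two}, and let $\beta$ be the sum of the $k$ elements of its orbit. By Lemma \ref{le:lines}.(2), $|\beta|^2\leq k|\nu|^2\leq(\gamma,\beta)$, so $|\gamma-\beta|<|\gamma|$. By induction, any element of $G$ with invariant weight is a sum of orbit sums and an element of $G_0$. This gives the first assertion. For the second, note that in the vector case an invariant even set is a disjoint union of invariant pairs.
\end{proof}

\begin{proposition}\label{pr:split}
Assertion \textup{(I)} holds for $\Gamma$. Moreover, $\Stab(\Gamma)$ contains a semisimple automorphism $\vartheta$ with $\vartheta(x)=\zeta^{-1}x$.
\end{proposition}
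\begin{proof}
By induction, $\tL$ has a splitting as a cover of $\Gamma'$. By (U3), it is $d\cdot p$ for a multiplicative function $d$ on the components. By (U2), $a\mapsto d(\theta a)/d(a)$ defines a character of $G$. It is trivial on the kernel of $1-\theta$, by Lemma \ref{le:invariants}. Hence it equals $\eta\circ(\theta-1)$ for some character $\eta$ of $G$.

So $\delta=(d/\eta)\cdot p$ is a scalar multiple of $p$ on each lifted block. The lifted blocks are graded by $\Sigma$ and generate $\tL$. Therefore $\delta$ is a splitting of $\tL$ as a cover of $\Gamma$.

Now take the trivial cover and $\tilde x=x\otimes\zeta$. As $\tilde x$ preserves the lifted lines, $\delta(\tilde x)=x$. So $\vartheta(v)\bydef\delta(v\otimes1)$ works.
\end{proof}

To prove (II), we may replace $\Gamma$ by a fine refinement, whose torus contains $\cN$. So assume that \emph{$\Gamma$ is fine}. Then every semisimple element of $\Stab(\Gamma)$ lies in $\Diag(\Gamma)$. We must show that the characters $\chi_t$ are distinct, for then $\Gamma$ is the eigenspace decomposition of $\Diag(\Gamma)$.

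Call a nonzero homogeneous element \emph{elementary} if it lies in $\cM$ or in a block. Such elements span each component. The projection of a homogeneous element onto the weight spaces of a $\theta$-orbit is zero or elementary.

\begin{lemma}\label{le:base}
Two elementary elements $y,y'$ with the same character and a common weight have the same degree.
\end{lemma}
\begin{proof}
The characters of $G/(1-\theta)G$ act by scalars on the blocks, so they lie in $\Diag(\Gamma)$. Suppose first that the common weight is nonzero, and let $a,b$ be the lines of this weight in the two blocks. By Lemma \ref{le:invariants}, $a-b\in(1-\theta)G_0$. This group is zero or, in the vector case, it consists of the unions of an even number of two-element orbits of $\pi$. As $a-b$ is zero or a pair, we get $a=b$. The homogeneous elements $D^iy$ of a block are separated by $\vartheta$, so $y$ and $y'$ are proportional.

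Now let $y,y'\in\cM$. If they act nontrivially on a common line, take a homogeneous $w$ in its block. The first case applies to $[y,w]$ and $[y',w]$, and we cancel.

This leaves the vector case. There we may assume that $y$ and $y'$ are homogeneous components of elements $v_i\wedge v_j$, for two pairs $J$ and $J'$. Then $J+J'\in(1-\theta)G_0$. If $J'$ is $J$ or $\pi J$, there is a common line. Otherwise $y=v_i\wedge v_{\pi i}$ and $y'=v_j\wedge v_{\pi j}$. Let $w$ be a homogeneous component of $v_i\wedge v_j$. Then $[y,w]$ and $[y',w]$ act nontrivially on a common line, and we cancel again.
\end{proof}

\begin{lemma}\label{le:two}
If $m=2$, any two elementary elements $y,y'$ with the same character have the same degree.
\end{lemma}
\begin{proof}
Let $\lambda,\mu\in R\cup\{0\}$ be weights of $y,y'$. As in the previous proof, $\lambda-\mu=(1-\theta)\gamma$ for some $\gamma\in\ZZ R$. We use induction on $|\gamma|$. The case $\gamma=0$ is Lemma \ref{le:base}.

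Take $\nu$ as in \eqref{eq:two}, so that $|\gamma-\nu|<|\gamma|$. We may assume that subtracting the orbit sum of $\nu$ does not shorten $\gamma$. Then $\xi\bydef\nu-\theta\nu$ is nonzero and $(\gamma,\nu+\theta\nu)\leq\frac12|\nu+\theta\nu|^2$. Hence
\begin{equation}\label{eq:gap}
(\lambda-\mu,\nu)=(\mu-\lambda,\theta\nu)=(\gamma,\xi)\geq\tfrac12|\xi|^2 .
\end{equation}

\emph{Case 1: $(\lambda,\nu)>0$ and $(\mu,\theta\nu)>0$.} Let $c$ be a line of weight $\nu$, and let $w$ be one of the homogeneous elements $c\pm\Theta c$. By Lemma \ref{le:lines}.(1), the part of weight $\lambda-\nu$ in $[y,w^*]$ is nonzero for at least one sign. It is nonzero for both signs unless $\theta$ fixes $\lambda-\nu$. The same holds for $[y',w^*]$ and $\mu-\theta\nu$. These two weights differ by $(1-\theta)(\gamma-\nu)$.

If $\theta$ fixes both weights, they are equal. Then $\mu=\theta\lambda$, and Lemma \ref{le:base} applies. Otherwise one sign works for both brackets. By induction they have the same degree, and we cancel.

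\emph{Case 2: $(\mu,\nu)<0$ and $(\lambda,\theta\nu)<0$.} This is Case 1 for the pair $(y'^*,y^*)$.

\emph{Case 3: neither holds.} By \eqref{eq:gap} and the same symmetry, we may assume $(\mu,\nu)\geq0\geq(\mu,\theta\nu)$. Then $(\lambda,\nu)$ and $-(\lambda,\theta\nu)$ are at least $\frac12|\xi|^2$, so $(\lambda,\xi)\geq|\xi|^2$. Hence $\lambda=\xi$, unless $|\lambda|^2>|\xi|^2\geq2|\nu|^2$. In that event $\nu$ and $\theta\nu$ are shortest roots in type $G_2$ or $BC$. But in $G_2$ we have $|\xi|^2\geq3|\nu|^2$, and in $BC$ the two nonzero products with $\lambda$ force $\theta\nu=-\nu$. So $\lambda=\xi$.

We reduce to $\mu=0$. With $c$ as above, $[[y,c^*],\Theta c]$ has a nonzero part of weight zero, by Lemma \ref{le:lines}.(1). So there is a nonzero homogeneous $y''\in\cM$ with the character of $y$ or of $Dy$. If $\mu\neq0$, then $\theta\mu=-\mu$ and $Dy'\neq0$. Replacing $(y,y')$ by $(Dy,Dy')$ if necessary, $y''$ has the character of $y'$. As $-\mu=(1-\theta)(\gamma-\nu)$, they have the same degree by induction, and we may replace $y'$ by $y''$.

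So let $\mu=0$. The weight spaces that are odd on the coroot $\lambda^\vee$ include that of $\nu$, and hence they generate $\cL$. So $y'$ acts nontrivially on a line whose weight $\beta$ is odd on $\lambda^\vee$. By normality we may take $(\beta,\lambda)<0$. Let $w$ be homogeneous in its block. Then $[y,w]$ and $[y',w]$ have nonzero parts of weights $\beta+\lambda$ and $\beta$. These weights satisfy \eqref{eq:gap} with $\gamma=\nu$. By parity neither is $\pm\xi$, so they fall under Case 1 or Case 2, which reduces them to $\gamma=0$. We conclude by cancellation.
\end{proof}

We are ready for our main result.

\begin{theorem}\label{th:main}
Every set grading on a complex simple Lie algebra of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ or $D_4$ is a coarsening of a grading by an abelian group. Equivalently, every fine set grading on these algebras is a group grading.
\end{theorem}
\begin{proof}
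It remains to finish the inductive step for (II), with $\Gamma$ fine. If some degree has order $2$, choose an admissible $s$ of order $2$ and apply Lemma \ref{le:two}.

Otherwise every primitive $s$ is admissible, and $\chi_s\neq1$ by Proposition \ref{pr:split}. Hence the subalgebra fixed by $\Diag(\Gamma)$ is $\cN$. Let $y,y'$ be nonzero homogeneous elements with the same character $\chi\neq1$. If their weight relative to $\cN$ is nonzero, then $0\neq[y',y^*]\in\cN$. So $\langle y',y\rangle\neq0$, and they have the same degree.

If that weight is zero, $\chi$ has finite order. The sum $\cK$ of the eigenspaces for the powers of $\chi$ is a $*$-stable subalgebra, so it is reductive. It has an automorphism whose fixed subalgebra is the central subalgebra $\cN$. Any automorphism of a nonzero semisimple Lie algebra has nonzero fixed points \cite[Chapter IX]{Jac}, so $\cK$ is abelian. Choose a primitive $s$ such that $\chi_s$ is a power of $\chi$. Then $\cL_s\subseteq\cK$, so $y,y'\in\cM$, and Lemma \ref{le:base} shows that they have the same degree.
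\end{proof}

In particular, a group grading with no proper group refinement has no proper refinement at all. Combining this with the classification of such gradings \cite{EKmon,DE,Yu}, we get the solution of the problem of Patera and Zassenhaus for these algebras.

\begin{corollary}
For $\cL$ as in Theorem \ref{th:main}, the map $\Gamma\mapsto\Diag(\Gamma)$ is a bijection from the fine set gradings on $\cL$ onto the maximal diagonalizable subgroups of $\Aut(\cL)$. Up to automorphisms, there are $2$ fine set gradings in type $G_2$, $4$ in type $F_4$, $14$ in each of the types $E_6$, $E_7$, $E_8$, and $17$ in type $D_4$. In particular, $\cL$ has only finitely many set gradings up to automorphisms.
\end{corollary}

\end{document}
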